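\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfw{{\mathbf w}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bfalp{{\boldsymbol \alpha}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Vinogradov's mean value theorem]{A short proof of Wooley's bound\\ in Vinogradov's mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wooley's theorem that Vinogradov's integral satisfies $J_{s,k}(X)\ll X^{2s-k(k+1)/2+\eps}$ for $s\ge k(k+1)$. It rests on one recursive inequality for one family of mean values, and needs neither a conditioning iteration nor an induction on the degree.
\end{abstract}
\maketitle

\section{Introduction}
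Much of what is known about Weyl sums of high degree comes from the mean value introduced by Vinogradov \cite{Vin1935}. Essentially sharp bounds for it are now available, but their proofs involve elaborate iterations. Our aim is to show that the theorem which began the modern development of the subject follows from a congruence count, H\"older's inequality and a telescoping sum.

Write $e(z)=e^{2\pi iz}$, and for natural numbers $s$ and $k$ and real $X\ge 1$ put
\begin{equation}\label{1.1}
J_{s,k}(X)=\int_{[0,1)^k}\Bigl|\sum_{1\le x\le X}e(\alpha_1x+\dots+\alpha_kx^k)\Bigr|^{2s}\d\bfalp .
\end{equation}
Equivalently, $J_{s,k}(X)$ is the number of solutions, in positive integers not exceeding $X$, of
\begin{equation}\label{1.2}
x_1^j+\dots+x_s^j=y_1^j+\dots+y_s^j\quad (1\le j\le k).
\end{equation}
The result that we prove is due to Wooley \cite[Theorem 1.1]{Woo2012}.

\begin{theorem}\label{theorem1.1}
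Let $k\ge 2$ and $s\ge k(k+1)$ be integers, and let $\eps>0$. Then
$$J_{s,k}(X)\ll_{k,\eps}X^{2s-\frac12k(k+1)+\eps}.$$
\end{theorem}

The earlier proofs are of two kinds. The first is efficient congruencing, as introduced in \cite{Woo2012} and made effective by Steiner \cite{Ste2016}. Most of the difficulty in \cite{Woo2012} comes from \emph{conditioning}, which keeps certain congruences non-singular. It calls for two families of mixed mean values, an inner iteration that has to be truncated, and an outer iteration whose moduli cannot be predicted and must be restrained by a further argument. Heath-Brown \cite{HB2022} removed nearly all of the conditioning when $k=3$, in his account of the sharp cubic bound of \cite{Woo2016}. As he explains, singular solutions obstruct that approach in higher degree.

Proofs of the second kind establish the same bound in the optimal range $s\ge \frac12k(k+1)$. Such proofs were given by Bourgain, Demeter and Guth \cite{BDG2016}, by Wooley \cite{Woo2019}, and by Guo, Li, Yung and Zorin-Kranich \cite{GLYZ2021}. The last is the simplest earlier route to Theorem \ref{theorem1.1} that we know. It proves a decoupling inequality by induction on the degree. This requires an extension to general curves with torsion, a bilinear reduction, a transversality estimate, weighted forms of the uncertainty principle, and a coupled system of inequalities between bilinear decoupling constants. None of these is needed below. We recover the whole of Theorem \ref{theorem1.1}, with an explicit constant, but make no claim for $s<k(k+1)$.

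Our argument belongs to the first kind. Its engine, in which two blocks of variables take turns to impose congruences on one another, is Wooley's. Lemma \ref{lemma4.1} is a form of his extension \cite[Lemma 4.1]{Woo2012} of a lemma of Linnik \cite{Lin1943}. Lemma \ref{lemma5.1} and the subsequent use of H\"older's inequality correspond to \cite[Lemma 6.1]{Woo2012}, though we estimate term by term as in \cite{HB2022}. Lemma \ref{lemma6.1} is an instance of the broad--narrow dichotomy of Bourgain and Guth \cite{BG2011}, which was combined with a fixed prime in the treatment of the classical mean value theorem by Cook, Hughes, Li, Mudgal, Robert and Yung \cite{CHLMRY}. What we add is a different handling of the conditioning. It is postponed until the moment of use, and is then obtained by maximising over the modulus as well as the residue class. This disposes of the second family of mean values, the inner iteration and the unpredictable moduli together.

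We describe this idea informally in \S2. The proof, which quotes nothing from the works just cited, begins with the definitions in \S3. In \S4 we count solutions of a system of congruences, and in \S5 we turn the count into a mean value estimate. The recursive inequality is derived in \S6, and Theorem \ref{theorem1.1} is deduced from it in \S7.

\section{A sketch of the argument}
This section serves only as motivation. Take $s=k(k+1)$, fix a prime $p$, and suppose that $2k^2$ of the variables in (\ref{1.2}) lie in one residue class modulo $p^b$. The other $2k$ variables then satisfy congruences to the moduli $p^b,p^{2b},\dots,p^{kb}$. If these are non-singular, the small block can be moved at no essential cost into a single class modulo $p^{kb}$. H\"older's inequality now exchanges the sizes of the two blocks, and one starts again with $kb$ in place of $b$.

In \cite{Woo2012}, a block is conditioned before it imposes congruences, in readiness for the following step, when it will receive them. Conditioning may raise its modulus from $p^b$ to some $p^{b+h}$. The next modulus is then $p^{k(b+h)}$, and the disturbance spreads to every later stage.

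We let the block impose its congruences first. We then allow its modulus to be any power of $p$ from $p^b$ to $p^{kb}$, and choose the one that maximises a normalised mean value. At this moment the block still has $2k^2$ variables. Confining them to one of $p$ subclasses therefore saves a factor of about $p^{2k^2-1}$, while the change of normalisation costs only $p^{k(k+1)/2}$. So the singular part accounts for at most half of the maximum, and can be discarded. The other block stays at the modulus $p^{kb}$, and the iteration runs through exactly $b=1,k,k^2,\dots$.

\section{Preliminary definitions}
From now on we fix $k\ge 2$, let $p$ be the least prime exceeding $2k^2$, and put
$$s=k(k+1),\qquad \kappa=\tfrac12k(k+1),\qquad T_m=\frac{J_{s,k}(p^m)}{p^{(2s-\kappa)m}}\quad (m\ge 0).$$
Our task is to show that $T_n\ll p^{\eps n}$. We write $\oint$ for integration with respect to $\bfalp$ over $[0,1)^k$.

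Fix a natural number $n$. For an integer $a$ with $0\le a\le n$, a \emph{class of level $a$} is the intersection $A$ of $\{1,\dots,p^n\}$ with a residue class modulo $p^a$. Thus $|A|=p^{n-a}$. We put
$$g_A(\bfalp)=\frac1{|A|}\sum_{x\in A}e(\alpha_1x+\dots+\alpha_kx^k).$$
Then $|g_A|\le 1$. Also, when $a\le c\le n$, the function $g_A$ is the average of $g_C$ over the classes $C\subseteq A$ of level $c$. For classes $A$ and $B$, define
$$U(A,B)=|A|^\kappa\oint |g_A|^{2k^2}|g_B|^{2k}.$$
The quantity that we iterate is defined, for integers $b$ with $1\le b\le n$, by
\begin{equation}\label{3.1}
V(b)=\max\{U(A,B):\ b/k\le \text{level}(A)\le b,\ \ \text{level}(B)=b\}.
\end{equation}
Note that $0<V(b)\le p^{\kappa n}$.

\begin{lemma}\label{lemma3.1}
If $A$ has level $a$, then $U(A,A)=T_{n-a}$. Moreover $T_n\le p^\kappa V(1)$.
\end{lemma}

\begin{proof}
By the binomial theorem, the system (\ref{1.2}) is invariant under translations and non-zero dilations of the variables. Since $A$ is an arithmetic progression, it follows that $\oint|g_A|^{2s}=|A|^{-2s}J_{s,k}(|A|)$, which is the first claim. If $A$ has level $0$, then by convexity $|g_A|^{2s}$ is at most the average of $|g_C|^{2s}$ over the classes $C$ of level $1$. Hence $T_n\le p^\kappa\max_CU(C,C)\le p^\kappa V(1)$.
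\end{proof}

\section{A system of congruences}
The following count contains all of the arithmetic in the proof.

\begin{lemma}\label{lemma4.1}
Let $a,b,\eta,m_1,\dots,m_k$ be integers with $0\le a<b$. Let $\xi_1,\dots,\xi_k$ be integers that are congruent modulo $p^a$ and distinct modulo $p^{a+1}$. Among the $k$-tuples $\bfz$ modulo $p^{kb}$ with $z_i\equiv \xi_i\pmod{p^{a+1}}$ for each $i$, the proportion satisfying
\begin{equation}\label{4.1}
\sum_{i=1}^k(z_i-\eta)^j\equiv m_j\pmod{p^{jb}}\quad (1\le j\le k)
\end{equation}
is at most $p^{k-\kappa(b-a)}$.
\end{lemma}

\begin{proof}
Put $q=p^{kb}$ and write $z_i=\xi_1+p^ay_i$, so that $y_1,\dots,y_k$ have prescribed and distinct residues modulo $p$. There are $(q/p)^k$ such tuples $\bfy$ modulo $q$, and they represent each $\bfz$ equally often. It therefore suffices to show that at most $q^kp^{-\kappa(b-a)}$ of them satisfy (\ref{4.1}).

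Let $S_j=y_1^j+\dots+y_k^j$, with $S_0=k$. The left hand side of (\ref{4.1}) is
$$p^{ja}S_j+\sum_{l=0}^{j-1}\binom jl(\xi_1-\eta)^{j-l}p^{la}S_l.$$
Once $S_1,\dots,S_{j-1}$ are known modulo $q$, the $j$th congruence thus fixes $S_j$ modulo $p^{j(b-a)}$, leaving at most $qp^{-j(b-a)}$ values modulo $q$. So there are at most $q^kp^{-\kappa(b-a)}$ possibilities for $(S_1,\dots,S_k)$ modulo $q$.

Each possibility arises from at most one $\bfy$. For if $\bfy$ and $\bfy'$ have the same power sums modulo $q$, then since $p>k$, Newton's identities give
$$(t-y_1)\cdots(t-y_k)\equiv (t-y'_1)\cdots(t-y'_k)\pmod q.$$
Take $t=y_i$. The factors $y_i-y'_l$ with $l\ne i$ are prime to $p$, and hence $y_i\equiv y'_i\pmod q$.
\end{proof}

\section{The congruencing step}
We next use Lemma \ref{lemma4.1} to pass from level $b$ to level $kb$.

\begin{lemma}\label{lemma5.1}
Let $A$ and $B$ be classes of levels $a$ and $b$, where $a<b\le n/k$. Let $A_1,\dots,A_k$ be distinct classes of level $a+1$ contained in $A$. Then
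$$|A|^\kappa\oint|g_{A_1}\cdots g_{A_k}|^2|g_B|^{2k^2}\le p^kV(kb).$$
\end{lemma}

\begin{proof}
Choose $\xi_i\in A_i$ and $\eta\in B$, and let $\bfz$ run over the $k$-tuples modulo $p^{kb}$ with $z_i\equiv\xi_i\pmod{p^{a+1}}$. Put
$$h_\bfz=g_{C_1}\cdots g_{C_k}\,g_B^{k^2},$$
where $C_i$ is the class of level $kb$ determined by $z_i$. The average of $h_\bfz$ is $g_{A_1}\cdots g_{A_k}g_B^{k^2}$. The integral in the lemma is therefore the average of $\oint h_\bfz\overline{h_\bfw}$ over all pairs $\bfz,\bfw$ of these tuples.

By orthogonality, $\oint h_\bfz\overline{h_\bfw}$ vanishes unless (\ref{1.2}) has a solution in which $x_i\equiv z_i$ and $y_i\equiv w_i\pmod{p^{kb}}$ for $i\le k$, while $x_i,y_i\in B$ for $i>k$. Subtract $\eta$ from every variable in such a solution. Those with $i>k$ become multiples of $p^b$, and so
$$\sum_{i=1}^k(z_i-\eta)^j\equiv\sum_{i=1}^k(w_i-\eta)^j\pmod{p^{jb}}\quad(1\le j\le k).$$
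By Lemma \ref{lemma4.1}, applied for each $\bfw$, the proportion of pairs making a non-zero contribution is at most $p^{k-\kappa(b-a)}=p^k(|B|/|A|)^\kappa$.

For any one pair, we apply the arithmetic-geometric mean inequality to the $2k$ factors of level $kb$. This gives
$$\oint|h_\bfz h_\bfw|\le\max_{\text{level}(C)=kb}\oint|g_B|^{2k^2}|g_C|^{2k}\le|B|^{-\kappa}V(kb).$$
Multiplying the two bounds proves the lemma.
\end{proof}

\section{Conditioning by maximality}
Lemma \ref{lemma5.1} requires $k$ distinct subclasses of $A$. They are supplied by an inequality for complex numbers.

\begin{lemma}\label{lemma6.1}
Let $z$ be the average of the complex numbers $z_1,\dots,z_p$, and put $G=\sum_{i_1<\dots<i_k}|z_{i_1}\cdots z_{i_k}|^2$. Then
\begin{equation}\label{6.1}
|z|^{2k^2}\le(k/p)^{2k^2}\sum_{i=1}^p|z_i|^{2k^2}+k^2|z|^{2k^2-2}G^{1/k}.
\end{equation}
\end{lemma}

\begin{proof}
If $|z_i|\ge|z|/k$ for at least $k$ indices $i$, then $|z|^2\le k^2G^{1/k}$, and the second term suffices. Otherwise $|z|\le|z|/k+(k-1)p^{-1}\max|z_i|$. Then $|z|\le(k/p)\max|z_i|$, and the first term suffices.
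\end{proof}

We can now prove the recursive inequality.

\begin{lemma}\label{lemma6.2}
Let $b$ be an integer with $1\le b\le n/k$. Then there is an integer $a$ with $b/k\le a\le b$ for which
$$V(b)\le p^3\,T_{n-a}^{1-1/k}\,V(kb)^{1/k}.$$
\end{lemma}

\begin{proof}
Choose $A$ and $B$ attaining the maximum in (\ref{3.1}), and let $a$ be the level of $A$.

Suppose first that $a=b$. Then $|A|=|B|$, so H\"older's inequality and Lemma \ref{lemma3.1} give $V(b)\le T_{n-b}$. By convexity, $|g_B|^{2k}$ is at most the average of $|g_C|^{2k}$ over the classes $C\subseteq B$ of level $kb$, whence $T_{n-b}=U(B,B)\le V(kb)$. Together these bounds yield the lemma in this case.

Now suppose that $a<b$, and let $A_1,\dots,A_p$ be the classes of level $a+1$ contained in $A$. Apply (\ref{6.1}) with $z_i=g_{A_i}(\bfalp)$ and $z=g_A(\bfalp)$, multiply by $|A|^\kappa|g_B|^{2k}$, and integrate. Since $2k^2-2=2s(1-1/k)$, we obtain
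\begin{align}
V(b)\le{}&(k/p)^{2k^2}p^\kappa\sum_{i=1}^pU(A_i,B)\notag\\
&+k^2|A|^\kappa\oint\bigl(|g_A|^{2s}\bigr)^{1-1/k}\bigl(G|g_B|^{2k^2}\bigr)^{1/k}.\label{6.2}
\end{align}
Each pair $(A_i,B)$ competes in the maximum (\ref{3.1}), and so $U(A_i,B)\le V(b)$. As $\kappa+1\le k^2$ and $p>2k^2$, the first term on the right of (\ref{6.2}) is at most
$$(k^2/p)^{k^2}V(b)\le\tfrac12V(b).$$
Next, Lemma \ref{lemma5.1} applies to each of the $\binom pk\le p^k$ terms of $G$, so that
$$|A|^\kappa\oint G|g_B|^{2k^2}\le p^{2k}V(kb).$$
By H\"older's inequality and Lemma \ref{lemma3.1}, the second term on the right of (\ref{6.2}) is therefore at most $k^2p^2T_{n-a}^{1-1/k}V(kb)^{1/k}$. The lemma follows, since $2k^2<p$.
\end{proof}

\section{The iteration}
In Lemma \ref{lemma6.2}, the exponent $1/k$ exactly balances the growth of $b$ by a factor $k$. Every step consequently makes the same saving, while the losses form a convergent series.

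\begin{lemma}\label{lemma7.1}
Let $\eps>0$, and put $R=\lceil 4k^4/\eps\rceil$ and $D=p^{\kappa k^R}$. Then $T_n\le Dp^{\eps n}$ for every integer $n\ge 0$.
\end{lemma}

\begin{proof}
When $n<k^R$, the trivial bound $T_n\le p^{\kappa n}$ suffices. Suppose then that $k^r\le n<k^{r+1}$ for an integer $r\ge R$, and that the lemma holds for all smaller values of $n$. Form the quantities (\ref{3.1}) with this $n$, and define real numbers $\omega(b)$ by
$$V(b)=Dp^{\eps n+b\,\omega(b)}.$$

The integer $a$ in Lemma \ref{lemma6.2} satisfies $a\ge b/k>0$, so the inductive hypothesis gives $T_{n-a}\le Dp^{\eps n-\eps b/k}$. Insert this in that lemma, cancel $Dp^{\eps n}$, compare exponents of $p$, and divide by $b$. Since $1-1/k\ge\frac12$, the result is
$$\omega(b)\le\omega(kb)+\frac3b-\frac\eps{2k}\qquad(1\le b\le n/k).$$
Summing over $b=1,k,\dots,k^{r-1}$, we find that
$$\omega(1)\le\omega(k^r)+6-\frac{r\eps}{2k}\le\omega(k^r)+6-2k^3.$$
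The trivial bound $V(k^r)\le p^{\kappa n}$ shows that $\omega(k^r)\le\kappa n/k^r<k\kappa$. As $k\ge 2$, it follows that
$$\kappa+\omega(1)\le(k+1)\kappa+6-2k^3\le\tfrac98k^3+\tfrac34k^3-2k^3<0.$$
Lemma \ref{lemma3.1} now gives $T_n\le p^\kappa V(1)\le Dp^{\eps n}$, which closes the induction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
Given $X\ge 1$, choose $n\ge 0$ with $X\le p^n<pX$. For $s=k(k+1)$, Lemma \ref{lemma7.1} yields
$$J_{s,k}(X)\le J_{s,k}(p^n)=p^{(2s-\kappa)n}T_n\le D\,(pX)^{2s-\kappa+\eps},$$
in which $p$ depends only on $k$, and $D$ only on $k$ and $\eps$. For $t>s$, the sum in (\ref{1.1}) has modulus at most $X$, so that
$$J_{t,k}(X)\le X^{2t-2s}J_{s,k}(X)\ll_{k,\eps}X^{2t-\kappa+\eps}.$$
This is the required bound for every $t\ge k(k+1)$.
\end{proof}

\begin{thebibliography}{11}

\bibitem{BDG2016}
J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

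\bibitem{BG2011}
J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{CHLMRY}
B. Cook, K. Hughes, Z. K. Li, A. Mudgal, O. Robert and P.-L. Yung, \emph{A decoupling interpretation of an old argument for Vinogradov's Mean Value Theorem}, arXiv:2207.01097.

\bibitem{GLYZ2021}
S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998; arXiv:1912.09798.

\bibitem{HB2022}
D. R. Heath-Brown, \emph{The cubic case of Vinogradov's mean value theorem}, Essential Number Theory \textbf{1} (2022), 1--12; arXiv:1512.03272.

\bibitem{Lin1943}
Yu. V. Linnik, \emph{On Weyl's sums}, Mat. Sbornik (Rec. Math.) \textbf{12} (1943), 28--39.

\bibitem{Ste2016}
R. S. Steiner, \emph{Effective Vinogradov's mean value theorem via efficient boxing}, arXiv:1603.02536.

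\bibitem{Vin1935}
I. M. Vinogradov, \emph{New estimates for Weyl sums}, Dokl. Akad. Nauk SSSR \textbf{8} (1935), 195--198.

\bibitem{Woo2012}
T. D. Wooley, \emph{Vinogradov's mean value theorem via efficient congruencing}, Ann. of Math. (2) \textbf{175} (2012), 1575--1627; arXiv:1101.0574.

\bibitem{Woo2016}
T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\bibitem{Woo2019}
T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.

\end{thebibliography}

\end{document}
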